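\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{typearea}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\db}{\overline\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Fubini-Study currents on orbifolds]{Fubini-Study currents on orbifolds
without the Ohsawa-Takegoshi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coman and Marinescu on the convergence
of Fubini-Study currents for semipositive singular orbifold line bundles. The
Ohsawa-Takegoshi extension theorem is not used. We show that the Bergman kernel
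needs to be bounded from below only at points where the weight of the metric is
touched from above by a cone. At such a point it suffices to cut off a constant
function and solve one $\db$-equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a positive line bundle $(L,h)$ on a compact complex manifold, and let
$\gamma_p$ be the pull-back of the Fubini-Study form by the Kodaira map of
$L^p$. Tian \cite{T} proved that $\frac1p\gamma_p$ converges to $c_1(L,h)$. The
difference of these two forms is $\frac1{2p}dd^c\log P_p$, where $P_p$ is the
Bergman kernel function, so the question is one about the size of $P_p$. For
smooth positive metrics $P_p$ has a full asymptotic expansion, which was
extended to orbifolds by Dai, Liu and Ma \cite{DLM} (see also \cite{MM}).

For singular metrics the natural statement is that $\frac1p\log P_p\to0$ in
$L^1_{loc}$. Its local model is Demailly's approximation theorem for
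plurisubharmonic (psh) functions \cite{D2}. Coman and Marinescu established it
on compact K\"ahler manifolds in \cite{CM1} and on orbifolds in \cite{CM2}. The
hypotheses of the orbifold result are as follows.

\medskip

(A) $\cX$ is an effective complex orbifold of dimension $n$, with underlying
space $X$ and a Hermitian form $\wt\Omega$. The orbifold regular locus
$X':=X^{orb}_{reg}$ admits a complete K\"ahler metric $\omega$. We write
$\Omega$ for the form that $\wt\Omega$ induces on $X'$.

\smallskip

(B) $L$ is an orbifold line bundle on $\cX$, and $\wt h$ is a singular Hermitian
metric on $L$ such that $c_1(L,\wt h)\geq0$.

\smallskip

(C) $G\subset X$ is open, and $c_1(L,\wt h)\geq\varepsilon\,\Omega$ on
$G\cap X'$ for some continuous function $\varepsilon:G\cap X'\to(0,+\infty)$.

\medskip

Let $P_p$ and $\gamma_p$ now denote the Bergman kernel function and the
Fubini-Study current of the space $H^0_{(2)}(\cX,L^p\otimes K_\cX)$ of square
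integrable holomorphic sections (see Section \ref{S:orb}). Our purpose is to
give a simpler proof of the main theorem of \cite{CM2}.

\begin{Theorem}[{\cite[Theorem 1.1]{CM2}}]\label{T:main}
If (A)-(C) hold then, as $p\to\infty$:

(i) $\frac1p\,\gamma_p\to c_1(L,\wt h)$ weakly as orbifold currents on $G$.

(ii) $\frac1p\log P_p\to0$ in $L^1_{loc}(G)$ for the area measure of $X$.
\end{Theorem}

The difficulty is the lower bound for $P_p$. In \cite{CM2} it is obtained at
every point of $G\cap X'$ where the local weight $\psi$ of the metric is finite.
The Ohsawa-Takegoshi theorem \cite{OT} provides a local section, which is then
made global by the H\"ormander-Demailly estimate for $\db$. The later
generalizations \cite{CMM1,CMM2} proceed in the same way, and the recent lower
bounds of B{\l}ocki and Darvas \cite{BD} also rest on $L^2$ extension. Short
proofs of the extension theorem are now available, e.g.\ \cite{BL}, but it
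remains a substantial additional piece of $L^2$ theory.

We remove this step. Any limit $u$ of the normalized Fubini-Study potentials is
upper semicontinuous. Hence the inequality $u\geq\psi$ has to be checked only at
\emph{contact points}, that is, points $z$ near which
\[
\psi(y)\leq\psi(z)+k|y-z|\quad\text{for some constant $k$.}
\]
On a ball of radius comparable to $1/p$ about such a point, $2p\psi$ exceeds its
central value by at most $1$. A classical fact of one-variable potential theory
then shows that the mean of $e^{-2p\psi}$ on a slightly smaller ball is at most
$Ce^{-2p\psi(z)}$. So the constant function $1$ can serve as the local section.
Cutting it off at scale $1/p$ costs a factor $p^2$, which is invisible in
$\frac1p\log P_p$.

We also work in orbifold charts from the start. This makes two further parts of
\cite{CM2} unnecessary: the construction of psh potentials on the singular space
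$X$, and the maximum principle argument that carries the convergence across
$X\setminus X'$. Beyond textbook facts on subharmonic and holomorphic functions,
the only result we quote is the $\db$-estimate, Theorem \ref{T:dbar}, which
\cite{CM2} needs as well.

The individual ingredients are known. The upper bound is Demailly's \cite{D2}.
Solving $\db$ on $X'$ and extending the resulting section is the scheme of
\cite{CM2}. Prescribing a value by means of a logarithmic pole goes back to
Bombieri \cite{Bo} and H\"ormander \cite[Section 4.4]{H1}, and shrinking cut-offs
occur in Tian's peak sections \cite{T}. Lemma \ref{L:int} is, up to constants,
\cite[Theorem 4.4.5]{H1} (see also Skoda \cite{S}), and we include the classical
proof. The maximization in Lemma \ref{L:contact} is familiar from Ekeland's
principle \cite{E} and from viscosity solutions \cite{CIL}. Our contribution is
to use contact points to combine these into a replacement for the extension
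theorem. We make no priority claim for the purely local version of the argument;
a recent account of the local theory is \cite[Section 3.1]{Ch}.

Section \ref{S:orb} fixes the notation, Section \ref{S:psh} contains the facts
on psh functions, and Theorem \ref{T:main} is proved in Section \ref{S:proof}.

\section{Orbifold line bundles and Bergman kernels}\label{S:orb}

We review the definitions in the local form in which they will be used; see
\cite{BG,CM2} for background. Throughout,
$dd^c=\frac i\pi\partial\db$, $dV$ is Lebesgue measure, and $B(x,r)$ is an open
Euclidean ball.

\subsection{Orbifolds and singular metrics}

A chart $(\wt U,\Gamma,\phi)$ of $\cX$ consists of a domain $\wt U\subset\C^n$,
a finite group $\Gamma$ of automorphisms of $\wt U$, and a holomorphic map
$\phi:\wt U\to X$ which identifies $\wt U/\Gamma$ with an open set $U\subset X$.
The points with nontrivial stabilizer form a nowhere dense analytic set
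$A\subset\wt U$, and $\phi:\wt U\setminus A\to U\cap X'$ is an unramified
covering of degree $|\Gamma|$.

Line bundles, sections, metrics and currents on $\cX$ are families of
$\Gamma$-equivariant objects on the charts, compatible with changes of chart.
They induce ordinary objects on the manifold $X'$; we write $h$ for the metric
induced by $\wt h$. Weak convergence of orbifold currents means weak convergence
in each chart.

By a \emph{model ball} we mean a ball $B\Subset\wt U$ in some chart, together
with a holomorphic frame $\mathbf e$ of $L$ near $\overline B$. Let
$dy=dy_1\wedge\ldots\wedge dy_n$ and write
\[
|\mathbf e|_{\wt h}^2=e^{-2\psi}\,,\qquad |dy|^2_{\wt\Omega}=e^{-2\rho}\,.
\]
Near $\overline B$ the function $\rho$ is smooth, and by (B) the weight $\psi$
is psh, with $dd^c\psi=c_1(L,\wt h)$.

\subsection{Bergman kernel and Fubini-Study currents}

The space $H^0_{(2)}(\cX,L^p\otimes K_\cX)$ consists of the holomorphic sections
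$S$ for which
\[
\|S\|^2:=\int_{X'}|S|^2_{h^p,\Omega}\,\Omega^n<\infty\,.
\]
On a model ball we write $S=s\,\mathbf e^{\otimes p}\otimes dy$. The integrand
then becomes
\begin{equation}\label{e:norm}
|S|^2_{h^p,\Omega}\,\Omega^n=c_n\,|s|^2e^{-2p\psi}\,dV\,,
\end{equation}
where $c_n>0$ depends only on $n$. In particular, the norm of an $L^p$-valued
$(n,0)$-form on $X'$ does not change if $\Omega$ is replaced by $\omega$.

By \eqref{e:norm}, $c_n\int_B|s|^2e^{-2p\psi}dV\leq|\Gamma|\,\|S\|^2$. So the
mean value inequality for $|s|^2$ gives
\begin{equation}\label{e:mean}
|s(x)|^2\leq C r^{-2n}\exp\Big(2p\sup_{B(x,r)}\psi\Big)\|S\|^2
\quad\text{if }B(x,r)\subset B\,,
\end{equation}
with $C$ depending only on $n$ and $|\Gamma|$. It follows that
$H^0_{(2)}(\cX,L^p\otimes K_\cX)$ is a Hilbert space on which $S\mapsto s(x)$ is
continuous. Given an orthonormal basis $\{S_j\}$, with coefficients $s_j$ on
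$B$, set
\begin{equation}\label{e:up}
u_p:=\frac1{2p}\log\sum_j|s_j|^2=\frac1p\,\sup_{\|S\|\leq1}\log|s|\,.
\end{equation}
The map $(s_j):B\to\ell^2$ has holomorphic components and is locally bounded by
\eqref{e:mean}, so it is holomorphic. Thus $u_p$ is psh or identically
$-\infty$. The Bergman kernel function is $P_p=\sum_j|S_j|^2_{\wt h^p,\wt\Omega}$,
and the Fubini-Study current is given on $B$ by
$\gamma_p=\frac12dd^c\log\sum_j|s_j|^2$. Therefore, when $u_p\not\equiv-\infty$,
\begin{equation}\label{e:rel}
\frac1p\,\gamma_p=dd^cu_p\,,\qquad
\frac1{2p}\log P_p\circ\phi=u_p-\psi-\frac\rho p\quad\text{a.e.\ on }B.
\end{equation}

\section{Plurisubharmonic functions}\label{S:psh}

This section is independent of the geometry. We show that contact points are
plentiful, prove the integrability lemma that will be applied at these points,
and recall the compactness theorem for subharmonic functions.

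\subsection{Contact points}

\begin{Definition}
A point $z$ is a \emph{contact point} of a function $\psi$ if $\psi(z)>-\infty$
and there exists $k>0$ such that $\psi(y)\leq\psi(z)+k|y-z|$ for all $y$ near
$z$.
\end{Definition}

\begin{Lemma}\label{L:contact}
Let $\psi$ be upper semicontinuous near $x\in\C^n$, with values in
$[-\infty,\infty)$ and $\psi(x)>-\infty$. Then every neighborhood of $x$
contains a contact point $z$ of $\psi$ with $\psi(z)\geq\psi(x)$.
\end{Lemma}

\begin{proof}
Let $K$ be a closed ball with center $x$ and small radius $\delta$. Choose $k$
so that $k\delta>\max_K\psi-\psi(x)$, and let $z$ be a maximum point of
$\psi(y)-k|y-x|$ on $K$. Then $\psi(z)-k|z-x|\geq\psi(x)$, which gives
$\psi(z)\geq\psi(x)$ and $|z-x|<\delta$. For $y\in K$ we have
\[
\psi(y)\leq\psi(z)+k\big(|y-x|-|z-x|\big)\leq\psi(z)+k|y-z|\,.\qedhere
\]
\end{proof}

\subsection{Integrability and compactness}

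\begin{Lemma}\label{L:int}
If $v$ is psh on $B(z,6r)\subset\C^n$, $v(z)>-\infty$ and $v\leq v(z)+1$, then
\[
\int_{B(z,r)}e^{-v}\,dV\leq C_n\,r^{2n}e^{-v(z)}\,,
\]
where $C_n$ depends only on $n$.
\end{Lemma}

\begin{proof}
We may assume that $z=0$, $6r=1$, $v\leq0$ and $v(0)=-1$. Suppose first that
$n=1$. By the Riesz decomposition on the unit disc \cite[Theorem 4.5.4]{R}, $-v$
is the sum of a nonnegative harmonic function and the Green potential of
$\mu=\frac1{2\pi}\Delta v$. Separating the part of $\mu$ in $D=B(0,\frac13)$, we
get
\[
-v(\zeta)=H(\zeta)+\int_D g(\zeta,\eta)\,d\mu(\eta)\,,\qquad
g(\zeta,\eta)=\log\Big|\frac{1-\overline\eta\zeta}{\zeta-\eta}\Big|\geq0\,,
\]
where $H$ is nonnegative and harmonic on $D$. Taking $\zeta=0$ yields
$H(0)+\mu(D)\log3\leq1$. Hence $\mu(D)\leq1$, and $H\leq3$ on $B(0,\frac16)$ by
Harnack's inequality. Choose a probability measure $\nu\geq\mu|_D$ on $D$. For
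$|\zeta|<\frac16$, Jensen's inequality gives
\[
e^{-v(\zeta)}\leq e^3\int_De^{g(\zeta,\eta)}\,d\nu(\eta)
\leq e^3\int_D\frac{2\,d\nu(\eta)}{|\zeta-\eta|}\,.
\]
As $\int_{|w|<1/2}|w|^{-1}dV=\pi$, we obtain
$\int_{|\zeta|<1/6}e^{-v}\,dV\leq2\pi e^3$.

For general $n$ we apply this on each complex line through $0$. If $\sigma$ is
the area measure of the unit sphere $\mathbf S^{2n-1}$, then
\[
\int_{|y|<\frac16}e^{-v}\,dV=\frac1{2\pi}\int_{\mathbf S^{2n-1}}
\int_{|\zeta|<\frac16}e^{-v(\zeta\xi)}|\zeta|^{2n-2}\,dV(\zeta)\,d\sigma(\xi)
\leq e^3\sigma(\mathbf S^{2n-1})\,.\qedhere
\]
\end{proof}

\begin{Theorem}[{\cite[Theorems 3.2.12 and 3.2.13]{H2}}]\label{T:compact}
Let $v_j\not\equiv-\infty$ be subharmonic functions on a domain, locally
uniformly bounded above, which do not tend to $-\infty$ locally uniformly. Then
a subsequence $v_{j_l}$ converges in $L^1_{loc}$ to a subharmonic function $u$.
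Moreover, $\limsup_lv_{j_l}\leq u$ everywhere, with equality almost everywhere.
\end{Theorem}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

In Section \ref{SS:tools} we state the two $L^2$ facts that we need. Section
\ref{SS:est} bounds $u_p$ from above everywhere and from below at contact
points. The theorem is deduced in Section \ref{SS:end}.

\subsection{Extension of sections and the estimate for $\db$}\label{SS:tools}

The first fact is also used in \cite{CM2}; we give the short argument.

\begin{Lemma}\label{L:ext}
A holomorphic section $S$ of $L^p\otimes K_{X'}$ over $X'$ with $\|S\|<\infty$
extends to an element of $H^0_{(2)}(\cX,L^p\otimes K_\cX)$.
\end{Lemma}

\begin{proof}
In every chart, $S$ lifts to an equivariant holomorphic section on
$\wt U\setminus A$. On a model ball $B$ the weight $\psi$ is bounded above, so
\eqref{e:norm} shows that the coefficient $s$ is in $L^2(B\setminus A)$. Square
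integrable holomorphic functions extend across nowhere dense analytic sets
\cite[Lemma 2.3.22]{MM}, so the lift extends to $\wt U$. Equivariance and
compatibility with changes of chart persist by continuity.
\end{proof}

The second is the following special case of the H\"ormander-Demailly estimate.

\begin{Theorem}[{\cite[Th\'eor\`eme 5.1]{D1}}]\label{T:dbar}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $n$. Let $(F,h_F)$
be a singular Hermitian holomorphic line bundle with $c_1(F,h_F)\geq0$ on $M$
and $c_1(F,h_F)\geq\omega$ on an open set $W$. If $g$ is a smooth $\db$-closed
$F$-valued $(n,1)$-form with compact support in $W$ and
$\int_M|g|^2_{h_F,\omega}\,\omega^n<\infty$, then there is an $F$-valued
$(n,0)$-form $f$ with $L^2_{loc}$ coefficients such that
\[
\db f=g\,,\qquad
\int_M|f|^2_{h_F,\omega}\,\omega^n\leq\int_M|g|^2_{h_F,\omega}\,\omega^n\,.
\]
\end{Theorem}

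\subsection{Estimates for the Fubini-Study potentials}\label{SS:est}

Theorem \ref{T:main} will be a consequence of Lemma \ref{L:contact} and the next
proposition.

\begin{Proposition}\label{P:est}
Assume (A)-(C), and let $B$ be a model ball with $\phi(B)\subset G$.

(a) The sequence $\{u_p\}$ is locally uniformly bounded above on $B$, and
$\limsup_pu_p\leq\psi$.

(b) If $z\in B\setminus A$ is a contact point of $\psi$, then
$\liminf_pu_p(z)\geq\psi(z)$.
\end{Proposition}

\begin{proof}
(a) By \eqref{e:mean} and \eqref{e:up},
\[
u_p(x)\leq\sup_{B(x,r)}\psi+\frac{\log(Cr^{-2n})}{2p}
\quad\text{if }B(x,r)\subset B\,.
\]
This gives the uniform bound. For the second assertion let $p\to\infty$ and then
$r\to0$.

\smallskip

(b) Translate the coordinates so that $z=0$. Since $z\notin A$, we can fix $R<1$
and $k>0$ such that $\phi$ maps $W=B(0,R)\subset B$ biholomorphically onto an
open subset of $G\cap X'$, and
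\begin{equation}\label{e:cone}
\psi(y)\leq\psi(0)+k|y|\quad\text{on }W.
\end{equation}
We identify $W$ with its image. After decreasing $R$, the metric $\omega$ is
comparable to the Euclidean one on $W$, and by (C) we have
$c_1(L,h)\geq a\,\omega$ on $W$ for some $a>0$. In what follows $p$ is large and
$C$ denotes constants independent of $p$.

Fix $\chi\in C_0^\infty(B(0,1))$ with $0\leq\chi\leq1$ and $\chi=1$ on
$B(0,\frac12)$. Define
\[
\varphi(y)=n\,\chi(y/R)\log|y|\ \text{ on }W,\qquad
\varphi=0\ \text{ on }X'\setminus W.
\]
Then $\varphi\leq0$ has compact support in $W$, is psh near $0$ and is smooth
elsewhere. So $dd^c\varphi\geq-b\,\omega$ for some constant $b$. If
$pa\geq b+1$, the metric $h^pe^{-2\varphi}$ on $L^p$ has curvature
\begin{equation}\label{e:curv}
p\,c_1(L,h)+dd^c\varphi\geq0\ \text{ on }X',\qquad
p\,c_1(L,h)+dd^c\varphi\geq\omega\ \text{ on }W.
\end{equation}

Let $r=1/(12kp)$, so that $6r<R$ for large $p$. By \eqref{e:cone} we have
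$2p\psi\leq2p\psi(0)+1$ on $B(0,6r)$, and Lemma \ref{L:int} yields
\begin{equation}\label{e:key}
\int_{B(0,r)}e^{-2p\psi}\,dV\leq C_n\,r^{2n}e^{-2p\psi(0)}\,.
\end{equation}
Consider the smooth $L^p$-valued $(n,0)$-form
$T=\chi(y/r)\,\mathbf e^{\otimes p}\otimes dy$, extended by zero to $X'$. The
form $\db T$ is supported in $\{r/2\leq|y|\leq r\}$. There the derivatives of
$\chi(y/r)$ are $O(1/r)$, and $e^{-2\varphi}=|y|^{-2n}\leq Cr^{-2n}$. Hence
\eqref{e:key} gives
\[
\|T\|^2\leq Ce^{-2p\psi(0)}\,,\qquad
\int_{X'}|\db T|^2_{h^p,\omega}\,e^{-2\varphi}\omega^n
\leq Cr^{-2}e^{-2p\psi(0)}\,.
\]
By \eqref{e:curv} and Theorem \ref{T:dbar} there exists $f$ on $X'$ with
$\db f=\db T$ and
\begin{equation}\label{e:f}
\|f\|^2\leq\int_{X'}|f|^2_{h^p,\omega}\,e^{-2\varphi}\omega^n
\leq Cp^2e^{-2p\psi(0)}\,,
\end{equation}
where the first inequality follows from \eqref{e:norm} and $\varphi\leq0$.

Near $0$ the form $f$ is holomorphic, $\psi$ is bounded above, and
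$e^{-2\varphi}=|y|^{-2n}$ is not integrable. So \eqref{e:f} forces $f(0)=0$. The
section $S=T-f$ is holomorphic on $X'$ and satisfies
\[
s(0)=1\,,\qquad\|S\|^2\leq Cp^2e^{-2p\psi(0)}\,.
\]
By Lemma \ref{L:ext} it belongs to $H^0_{(2)}(\cX,L^p\otimes K_\cX)$. Using
$S/\|S\|$ in \eqref{e:up} we conclude that
\[
u_p(0)\geq\psi(0)-\frac{\log(Cp^2)}{2p}\,.\qedhere
\]
\end{proof}

\subsection{Convergence}\label{SS:end}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $B$ be a model ball with $\phi(B)\subset G$. We claim that
\begin{equation}\label{e:conv}
u_p\to\psi\quad\text{in }L^1_{loc}(B)\,.
\end{equation}
Almost every $x\in B$ satisfies $x\notin A$ and $\psi(x)>-\infty$. For each such
$x$, Lemma \ref{L:contact} provides contact points $z_m\in B\setminus A$ with
$z_m\to x$ and $\psi(z_m)\geq\psi(x)$. In particular $B\setminus A$ contains a
contact point. By Proposition \ref{P:est}(b), it follows that
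$u_p\not\equiv-\infty$ for large $p$ and that no subsequence tends to $-\infty$.

By Proposition \ref{P:est}(a) and Theorem \ref{T:compact}, every subsequence of
$\{u_p\}$ has a further subsequence $\{u_{p_l}\}$ converging in $L^1_{loc}(B)$
to a subharmonic function $u$, and $u=\limsup_lu_{p_l}\leq\psi$ almost
everywhere. On the other hand, for $x$ and $z_m$ as above, Theorem
\ref{T:compact} and Proposition \ref{P:est}(b) give
\[
u(z_m)\geq\limsup_{l\to\infty}u_{p_l}(z_m)\geq\psi(z_m)\geq\psi(x)\,.
\]
Since $u$ is upper semicontinuous, $u(x)\geq\psi(x)$. Thus $u=\psi$ almost
everywhere, which proves \eqref{e:conv}.

\smallskip

$(i)$ Applying $dd^c$ to \eqref{e:conv} and using \eqref{e:rel}, we see that
$\frac1p\gamma_p\to c_1(L,\wt h)$ weakly on $B$. Model balls cover every chart
over $G$, so $(i)$ holds.

\smallskip

$(ii)$ By \eqref{e:conv} and \eqref{e:rel}, $\frac1p\log P_p\circ\phi\to0$ in
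$L^1_{loc}(B)$. Each point of $G$ has a neighborhood $\phi(B')$, where
$B'\Subset B$ is a ball and $B$ is so small that $\phi(B)$ embeds in some
$\C^N$. There the area measure is $\beta^n/n!$, with $\beta$ the Euclidean
K\"ahler form of $\C^N$. The form $\phi^*\beta^n$ is smooth on $B$, hence
\[
\frac1p\int_{\phi(B')}|\log P_p|\,\beta^n
\leq\frac1p\int_{B'}|\log P_p\circ\phi|\,\phi^*\beta^n
\leq\frac Cp\int_{B'}|\log P_p\circ\phi|\,dV\longrightarrow0\,.\qedhere
\]
\end{proof}

We close with two remarks on the scope of the argument.

\begin{Remark}
Let $E$ be an orbifold line bundle with a smooth Hermitian metric $\wt h^E$ such
that $p_0\,c_1(L,\wt h)+c_1(E,\wt h^E)\geq0$ for some $p_0$. Then the proof
applies to $L^p\otimes E\otimes K_\cX$. Indeed, the weight of $E$ is bounded on
model balls, so it only affects the constants, and the curvature in
\eqref{e:curv} is now at least $(p-p_0)\,c_1(L,h)+dd^c\varphi$. Taking
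$E=K_\cX^{-1}$, we obtain the conclusions of Theorem \ref{T:main} for
$H^0_{(2)}(\cX,L^p)$ when $\wt\Omega$ has semipositive Ricci form. This is
\cite[Theorem 1.4]{CM2}.
\end{Remark}

\begin{Remark}
The Ohsawa-Takegoshi theorem gives a stronger intermediate estimate, namely a
locally uniform bound $P_p\geq c>0$ at all points of $G\cap X'$ where the weight
is finite. We have proved only that $P_p\geq c_z\,p^{-2}$ at each contact point
$z$, for $p$ large depending on $z$. The stronger estimate is not part of
Theorem \ref{T:main}, and the proof above shows that it is not needed.
\end{Remark}

\end{document}
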